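\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Linear Models on the Ball]{A Linear Model for Self-Maps of the Ball Smooth at the Denjoy--Wolff Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an analytic self-map of the unit ball $\Bn$ which has no fixed point and is smooth at its Denjoy--Wolff point $\tau$. We prove that Abel's equation $h\circ\phi=h+1$ always has an analytic solution. If $\phi'(\tau)$ has full rank, we prove that $\phi$ has a linear model of full dimension: there is an analytic $\sigma:\Bn\to\C^n$, univalent on a fundamental set, with $\sigma\circ\phi=\sigma+(1,0,\dots,0)$. If $\phi$ is univalent, so is $\sigma$. Nothing is assumed about resonances, small divisors, higher derivatives or the hyperbolic step. It follows that Schroeder's equation $F\circ\phi=MF$ has a full rank solution for every invertible matrix $M$.
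\end{abstract}

\maketitle

\section{Introduction}

Koenigs' solution of Schroeder's equation linearizes a self-map of the disk near an attracting fixed point with nonzero derivative. When there is no fixed point, the same role is played by Abel's equation
\begin{equation}\label{abel}
h\circ\phi=h+1,
\end{equation}
which is solvable by the work of Valiron, Pommerenke, and Baker and Pommerenke \cite{Val,Po,BP}. Cowen \cite{Co} united these results in the linear fractional model theorem, on which much of the theory of the composition operator $C_\phi f=f\circ\phi$ rests. The finer applications often assume smoothness at the attracting boundary point \cite{BS}.

The search for such a theorem on the ball led Cowen and MacCluer \cite{CM} to the equation $F\circ\phi=\phi'(0)F$. For an attracting interior fixed point with $\phi'(0)$ of full rank, Bridges \cite{Br} determined exactly when it has a full rank solution. We treat maps with no interior fixed point. The iterates $\phi_m$ of such a map converge to a point $\tau\in\partial\Bn$, the Denjoy--Wolff point \cite{Ma}. Call a connected open set $\U\subset\Bn$ \emph{fundamental} if $\phi(\U)\subset\U$ and every compact set is carried into $\U$ by some iterate. The problem is to find an analytic $\sigma:\Bn\to\C^n$, univalent on a fundamental set, which intertwines $\phi$ with a linear fractional map.

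Earlier work follows two lines. The first assumes regularity at $\tau$. Bracci and Gentili \cite{BG} solved a boundary Schroeder equation for certain hyperbolic maps, and Bayart \cite{Ba1,Ba2} built models for classes of hyperbolic and parabolic maps which satisfy further conditions at $\tau$; see also \cite{BC,BGP,Ju}. Bayart's papers are the closest to this one. The second line, due to Arosio and Bracci \cite{AB} and Arosio \cite{Ar2}, needs no regularity and intertwines $\phi$ with an automorphism of a ball of possibly smaller dimension. It solves \eqref{abel} for hyperbolic maps and for parabolic maps of nonzero step. It retains only what the Kobayashi distance sees in the limit, however. When the distance between consecutive points of an orbit tends to zero, the resulting automorphism is trivial or elliptic \cite{ABG}, and gives no solution of \eqref{abel}.

Say that $\phi$ is \emph{smooth at $\tau$} if, for some neighborhood $N$ of $\tau$, each derivative of $\phi$ is bounded on $N\cap\Bn$. We prove that every such map has a solution of \eqref{abel} (Theorem \ref{T:abel}). Our main result (Theorem \ref{T:main}) says that if $\phi'(\tau)$ has full rank, then
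\begin{equation}\label{model}
\sigma\circ\phi=\sigma+(1,0,\dots,0)
\end{equation}
has a solution $\sigma:\Bn\to\C^n$ which is univalent on a fundamental set. Both theorems hold in every dimension and include the parabolic maps of zero step. We make no claim about maps without boundary regularity. Nor do we determine the biholomorphic type of the union of the translates of $\sigma(\Bn)$, which is a separate question (see \cite{Ar1}).

\subsection{Outline}
Section \ref{S:simple} sets up coordinates. Section \ref{S:formal} replaces a parabolic map, to infinite order, by a rotation composed with a flow. The fact that $\phi$ preserves the ball leaves only four types of flow; one step here adapts the rigidity argument of Burns and Krantz \cite{BK}. Section \ref{S:abel} straightens these flows and solves Abel's equation. Section \ref{S:res} shows the kind of resonance which can occur. Section \ref{S:full} proves the main theorem, and Section \ref{S:schroeder} returns to Schroeder's equation.

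Our solutions are assembled from local ones by Anders\'en--Lempert theory. The use of that theory to embed a direct limit in $\C^n$ comes from \cite{FS,ABW}. Here it is applied to the space of orbits, together with a splitting lemma of Forstneri\v c \cite{Fo}.

\section{Simplifying Assumptions and Notation}\label{S:simple}

Throughout, $n\ge2$, and $\phi$ has no fixed point and is smooth at $\tau$. A Cayley transform sends $\tau$ to infinity and the ball to $\Hh=\Hh_n$, where
\[
\Hh_k=\{(z,w)\in\C\times\C^{k-1}:\rho>0\},\qquad \rho=\re z-|w|^2.
\]
We also use the coordinates
\[
(\zeta,\omega)=(1/z,\,w/z),\qquad (t,u)=(z^{-1/2},\,z^{-1/2}w),
\]
so that $\zeta=t^2$ and $\omega=tu$. The first pair is a chart centered at $\tau$ in which $\Hh=\{\re\zeta>|\omega|^2\}$. In this chart $\phi$ has a Taylor series $\hat\phi$ at $0$. In the second pair, $\Hh$ is given by $|\arg t|<\pi/4$ and $|u|^2<\cos\arg z$.

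The dilations $D_\lambda(z,w)=(\lambda z,\sqrt\lambda\,w)$ and the Heisenberg translations $(z,w)\mapsto(z+2\langle w,c\rangle+|c|^2,w+c)$ are automorphisms of $\Hh$. Let $d$ be the Kobayashi distance. The symbols $O(t^\infty)$ and $O(m^{-\infty})$ mean smaller than every power. We use the following standard facts; for (F1) and (F5) see \cite{Ma} and \cite[Chapter 2.2]{Ab}.
\begin{enumerate}
\item[(F1)] $\rho\circ\phi\ge\rho$.
\item[(F2)] For points $(z,w)$ and $(z',w')$ at bounded distance, $|z|\asymp|z'|$, $\rho\asymp\rho'$, $w-w'=O(\rho^{1/2})$ and $z-z'=O(\rho+|w|\rho^{1/2})$.
\item[(F3)] On $\{\rho\ge c\}$, $c>0$, the Euclidean distance to $\partial\Hh$ in the chart $(\zeta,\omega)$ is at least a multiple of $|t|^4$. So an error $O(t^\infty)$ may be measured there in $d$ or in any of our coordinates.
\item[(F4)] If $\sum d(\phi(x_m),x_{m+1})<\infty$, then $d(\phi_m(x),x_m)$ is bounded, locally uniformly in $x$.
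\item[(F5)] Suppose a vector field $Z$ generates a semigroup of self-maps of $\Hh_k$ and $Z(o)=0$. Let $M$ be the affine slice of $\Hh_k$ through $o$ spanned by the eigenvectors of $Z'(o)$ with purely imaginary eigenvalue. Then $M$ is invariant, and $d(e^{TZ}x,M)\to0$ locally uniformly as $T\to\infty$. If $0$ is the only such eigenvalue, $Z$ vanishes on $M$.
\end{enumerate}

By a \emph{sequence of maps on} an open set we mean a sequence such that, near each compact subset, all but finitely many terms are defined and analytic. Identities and injectivity are understood in the same way. Limits and estimates are uniform on compact sets.

\subsection{Why Weights?}
The dilations suggest giving $\zeta$ weight $2$ and $\omega$ weight $1$. The advantage is that inequalities such as (F1) pass to the terms of lowest weight. Write $O_j$ for terms of weight at least $j$.

\begin{lemma}\label{L:linear}
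We have
\[
\hat\phi(\zeta,\omega)=\big(\delta\zeta+Q(\omega)+O_3,\ \sqrt\delta\,A\omega+O_2\big),
\]
where $0<\delta\le1$ and $Q$ is quadratic. There is an orthogonal splitting $\C^{n-1}=E_c\oplus E_s$ such that $A=U\oplus A_s$, with $U$ unitary, $A_s$ of spectral radius less than $1$, and $Q=0$ on $E_c$.
\end{lemma}

\begin{proof}
The first component has positive real part on $\Hh$. Hence it has no term linear in $\omega$, and $\delta\ge0$. On the line $\omega=0$, Harnack's inequality gives $\delta>0$ and (F1) gives $\delta\le1$. The terms of weight $2$ satisfy $\re(\delta\zeta+Q(\omega))\ge\delta|A\omega|^2$ on $\Hh$. Rotating $\omega$, we get $|Q(\omega)|\le\delta(|\omega|^2-|A\omega|^2)$. So $A$ is a contraction, and we let $E_c$ be its unitary subspace.
\end{proof}

The map is \emph{hyperbolic} if $\delta<1$ and \emph{parabolic} if $\delta=1$. Note that $\phi'(\tau)$ has full rank exactly when $A$ does. Let $G$ be the closure of the group generated by $U$. It acts on $w\in E_c$ and fixes $z$.

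An analytic vector field $X$ has \emph{weight $j$} if $D_\lambda^*X=\lambda^{-j/2}X$. Equivalently, its components in the coordinates $(\log t,u)$ are $t^j$ times functions of $u$. We write $e^{TX}$ for its flow and $X\rho$ for the derivative of $\rho$ in real time. A field of weight $j$ which is polynomial in $(\zeta,\omega)$ is multiplied by $(-1)^j$ under the reflection $u\mapsto-u$.

\begin{lemma}\label{L:odd}
Let $X\ne0$ be an analytic vector field on $\Hh_k$ of odd weight $j$ which changes sign under $u\mapsto-u$. If $X\rho\ge0$, then $j=1$ and $X=2\langle w,b\rangle\partial_z+b\cdot\partial_w$ for some vector $b$.
\end{lemma}

\begin{proof}
The reflection preserves $\rho$, so $X\rho=0$. For $X=f\partial_z+g\cdot\partial_w$ this reads $\re f=2\re\langle g,w\rangle$. Applying $\partial_z\partial_{\bar w_l}$ and $\partial_{w_i}\partial_{\bar w_l}$ gives $\partial_zg_l=0$ and $\partial_{w_i}g_l=-\overline{\partial_{w_l}g_i}$. Thus $g=b+Sw$ with $S$ constant and skew-Hermitian, and $f=2\langle w,b\rangle+i\beta$ with $\beta$ real. The parts given by $S$, $b$ and $\beta$ have weights $0$, $1$ and $2$.
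\end{proof}

\section{Formal Models}\label{S:formal}

In this section $\phi$ is parabolic. The linear part of $\hat\phi$ is $(\zeta,A\omega+b\zeta)$ for some vector $b$. Conjugation by a Heisenberg translation changes $b$ by an arbitrary element of the range of $A-I$. So we may assume $Ab=b$.

\begin{definition}
A \emph{formal model} consists of a $U$-invariant subspace $E\subset E_c$, a formal vector field $X=\sum_{j\ge1}X_j$ on $\C\times E$, and a formal map $\iota:\C\times E\to\C^n$, with these properties.
\begin{enumerate}
\item In the coordinates $(\log t,u)$, both $X$ and $\iota$ minus the inclusion are power series in $t$ without constant term, whose coefficients are analytic for $|u|<1$.
\item The term $X_j$ of weight $j$ is $G$-invariant, and is multiplied by $(-1)^j$ under $u\mapsto-u$.
\item $\hat\phi\circ\iota=\iota\circ U\circ e^X$.
\end{enumerate}
We put $k=1+\dim E$ and write $\chi$ for the component of $\iota$ in $\C\times E$.
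\end{definition}

We sum all such series by the Borel--Ritt method. That is, $\sum a_j(u)t^j$ is replaced by $\sum a_j(u)t^j(1-e^{-c_j/t})$, with $c_j>0$ decreasing fast enough. The sum is analytic for $|\arg t|<\pi/3$, $|t|<1$, and has the given asymptotic expansion, locally uniformly in $u$. Invariance under $G$ is preserved, and we use the same letters for the sums. We evaluate them only where $t$ is small, $|\arg t|\le3\pi/10$, and $u$ lies in a compact ball in the domain of the coefficients. There $\chi$ is injective, being $C^1$-close to the identity in $(\log t,u)$, and
\begin{equation}\label{approx}
\phi(\iota(x))=\iota(Ue^Xx)+O(t^\infty)\quad\text{whenever }\iota(x)\in\Hh.
\end{equation}

\begin{proposition}[The center model]\label{P:center}
There is a formal model with $E=E_c$, given by power series in $(\zeta,\omega)$, such that $X_1=2\langle w,b\rangle\partial_z+b\cdot\partial_w$. In the coordinates $(\log t,u)$ its coefficients are polynomials in $u$, and $\chi=\id+O(t^2)$.
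\end{proposition}

\begin{proof}
No eigenvalue of $A_s$ is a product of unimodular numbers. Solving degree by degree, we therefore find a formal $\hat\phi$-invariant graph $\omega_s=\mu(\zeta,\omega_c)$, where $\mu$ has no constant or linear terms. The map induced on $\C\times E_c$ is $U\circ(\id+X_1+\cdots)$, where $X_1$ has weight $1$ and the dots have higher weight. On the graph, $\rho$ differs from $\re z-|w_c|^2$ by $|\mu/\zeta|^2=O(1)$, whereas $X_1\rho$ scales like $|t|^{-1}$. So (F1) gives $X_1\rho\ge0$. By Lemma \ref{L:odd} and the form of the linear part, $X_1$ is as stated. It commutes with $U$.

Now $U$ acts diagonalizably on the finite dimensional space of polynomial fields of weight $j$. For $j=2,3,\dots$ in turn, conjugation by the identity plus such a field removes the part of weight $j$ which is not $U$-invariant. The resulting formal change of variables $\chi$ brings the induced map to the form $U\circ g$, where $g$ commutes with $U$ and $g-\id$ has positive weight. Take $X=\log g$ and $\iota=(\chi,\mu\circ\chi)$.
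\end{proof}

\begin{lemma}\label{L:leading}
Let $X_j$ be the first nonzero term in a formal model. Then $X_j\rho\ge0$, and $X_j$ generates a semigroup of self-maps of $\Hh_k$. If $j$ is odd, then $j=1$.
\end{lemma}

\begin{proof}
Average with respect to Haar measure:
\[
\bar\rho(x)=\int_G\rho(\iota(gx))\,dg,\qquad
\bar d(x,x')=\int_Gd(\iota(gx),\iota(gx'))\,dg .
\]
Fix $x\ne x'$ in $\Hh_k$, and evaluate at $D_\lambda x$ and $D_\lambda x'$ as $\lambda\to\infty$. By \eqref{approx}, (F1) and the Schwarz lemma, $e^X$ does not decrease $\bar\rho$ or increase $\bar d$, up to $O(\lambda^{-\infty})$. We have $\lambda^{-1}\bar\rho\circ D_\lambda\to\rho$ and $\bar d\circ(D_\lambda,D_\lambda)\to d$ in $C^1$ near these points. Also
\[
D_\lambda^{-1}e^XD_\lambda=\id+\lambda^{-j/2}(X_j+o(1)).
\]
Hence $X_j\rho\ge0$, and the local flow of $X_j$ does not increase $d$. Its integral curves then have bounded speed in a complete metric, so they exist for all positive time. The last assertion is Lemma \ref{L:odd}.
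\end{proof}

Suppose $b=0$. Counting weights, the field $X_2$ of the center model is
\begin{equation}\label{X2}
\dot z=a+\frac{Q_2(w)}z+\frac{Q_4(w)}{z^2},\qquad
\dot w=-\frac{Bw}z+\frac{Q_3(w)}{z^2}+\frac{Q_5(w)}{z^3},
\end{equation}
with $B$ linear and $Q_i$ homogeneous of degree $i$. From $X_2\rho\ge0$ we get $\re a\ge0$. If $\re a=0$, we also get
\[
\re\big[(Q_2(w)+2\langle Bw,w\rangle)/z\big]\ge0\qquad(\re z>0).
\]
So $Q_2(w)+2\langle Bw,w\rangle$ is real and nonnegative for every $w$. Rotating $w$ shows that
\begin{equation}\label{herm}
Q_2=0\quad\text{and}\quad B=B^*\ge0\qquad\text{if }\re a=0.
\end{equation}

There are now four cases, two tangential and two nontangential:
\[
\begin{array}{ll}
\text{(T1)}\ \ b\ne0; &\qquad\text{(T2)}\ \ b=0,\ \re a=0,\ a\ne0;\\[2pt]
\text{(N1)}\ \ b=0,\ \re a>0; &\qquad\text{(N2)}\ \ b=0,\ a=0.
\end{array}
\]
The next proposition shows that no further degeneration is possible in the last case.

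\begin{proposition}\label{P:slow}
In case (N2) there is a formal model with $E=\ker B$ such that $X_1=X_2=X_3=0$, and $X_4=(c/z)\partial_z$ on $\{w=0\}$ for some $c>0$.
\end{proposition}

\begin{proof}
Start with the center model and write $u=(u_0,u_1)\in\ker B\oplus\operatorname{ran}B$. The field $X_2$ vanishes at $(z,w)=(1,0)$, with derivative $0\oplus(-B)$. By Lemma \ref{L:leading} and (F5), $X_2$ vanishes on $\{u_1=0\}$ and
\begin{equation}\label{retract}
u_1\circ e^{TX_2}\to0\qquad(T\to\infty).
\end{equation}
Write $X=t^2(P\,t\partial_t+V_0\cdot\partial_{u_0}+V_1\cdot\partial_{u_1})$. The series $P,V_0,V_1$ vanish when $t=0$ and $u_1=0$. Differentiating \eqref{retract} at the fixed points shows that the matrix $\partial_{u_1}V_1(0,u_0,0)$ is invertible for $|u_0|<1$.

A graph $u_1=\nu(t,u_0)=\sum_{j\ge1}t^j\nu_j(u_0)$ is invariant if
\[
V_1=P\,t\partial_t\nu+(\partial_{u_0}\nu)V_0
\]
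along it. The coefficient of $t^j$ in this equation expresses $\partial_{u_1}V_1(0,u_0,0)\nu_j$ in terms of $\nu_1,\dots,\nu_{j-1}$. So there is a unique solution. By uniqueness, the graph is invariant under $G$ and under $(t,u)\mapsto(-t,-u)$. Restricting $X$ and $\iota$ to it gives a formal model with $E=\ker B$ and $X_1=X_2=0$. Lemma \ref{L:leading} gives $X_3=0$. By symmetry $X_4$ is tangent to $\{w=0\}$, where it must equal $(c/z)\partial_z$. Since $X_4\rho\ge0$, we have $c\ge0$.

Suppose $c=0$, and let $x=\iota(z,0)$ with $z\to+\infty$. The field $X$ has size $O(t^5)$ at $(z,0)$, and $U$ fixes the integral curve through that point. So \eqref{approx} gives $d(x,\phi(x))=O(t^5)$.

We show that this is too small. Since $u(x)=O(t)$, the coordinate $w(x)$ is bounded. Conjugate $\phi$ by the Heisenberg translation which moves $x$ to a point $(z_0,0)$; then $z_0/z\to1$. Write the conjugated map on $\{w=0\}$ as $(s,0)\mapsto(s+g(s),f(s))$. By (F1), $\re g\ge|f|^2$. As $\phi$ has no fixed point, $g$ has no zero. The translations range over a bounded set, so $|g(1)|$ is bounded below. The Schwarz lemma for functions with nonnegative real part now gives $|g(z_0)|\ge c'/|z_0|$. Hence $d(x,\phi(x))\ge c''|z_0|^{-2}\asymp|t|^4$, a contradiction.
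\end{proof}

From now on, \emph{the model} means that of Proposition \ref{P:slow} in case (N2) and the center model in the other three cases.

\section{Solutions Without a Rank Condition}\label{S:abel}

We will parametrize the relevant integral curves of $X$ so that the dynamics becomes affine. We then show that every orbit of $\phi$ follows one of these curves. The first step needs some approximation theory, which is used again in Section \ref{S:full}.

\subsection{Approximation Results}\label{S:approx}
In this subsection $A$ is any invertible matrix, and $\Phi(h,v)=(h+1,Av)$ acts on $\C\times\C^{n-1}$. Let $\G$ be the group of analytic automorphisms of $\C^n$ which commute with $\Phi$. The change of variables
\begin{equation}\label{straighten}
(h,v)\mapsto(h,e^{-h\log A}v)
\end{equation}
turns $\Phi$ into translation by $(1,0)$. So $Y=\C^n/\Phi$ is $(\C/\mathbb Z)\times\C^{n-1}$. Since $n\ge2$, this manifold has the density property \cite{Var}. The Anders\'en--Lempert theorem therefore holds on it in the following form \cite[Theorem 1.3]{FK}.
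\begin{enumerate}
\item[(AL)] Let $f_s:W\to Y$, $0\le s\le1$, be an isotopy of injective analytic maps, with $f_0$ the inclusion and each $f_s(W)$ a Stein Runge domain in $Y$. Then $f_1$ is a locally uniform limit of automorphisms of $Y$.
\end{enumerate}
In our applications $W$ is connected and contains a loop generating $\pi_1(Y)$. The approximating automorphisms then act trivially on $\pi_1(Y)$, so they lift to elements of $\G$.

Call a domain $\Omega\subset\C^n$ \emph{$\Phi$-Runge} if $\Phi(\Omega)=\Omega$ and $\Omega/\Phi$ is Stein and Runge in $Y$. The second condition says that $\Omega/\Phi$ contains the $\mathcal O(Y)$-hull of each of its compact subsets.

\begin{lemma}\label{L:runge}
\begin{enumerate}
\item If $A$ is unitary, every convex domain with $\Phi(\Omega)=\Omega$ is $\Phi$-Runge.
\item If $\Omega$ is $\Phi$-Runge and $\Psi:\Omega\to\C^n$ is an injective limit of elements of $\G$, then $\Psi(\Omega)$ is $\Phi$-Runge.
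\end{enumerate}
\end{lemma}

\begin{proof}
(1) Letting $m\to\pm\infty$ in $\Phi^m$ and using convexity, we see that $\Omega$ is invariant under real translations of $h$. It is then invariant under the compact group generated by $A$. Given a compact subset of $\Omega$, saturate it under both groups and let $C\subset\Omega$ be the closed convex hull. The distance to $C$ is convex and $\Phi$-invariant. It thus defines a continuous plurisubharmonic function on $Y$ which vanishes exactly on the compact set $C/\Phi$. So this set is $\mathcal O(Y)$-convex.

(2) Work in $Y$, with automorphisms $\Psi_j\to\Psi$. Given a compact set $C$ in the image, choose a compact $\mathcal O(Y)$-convex neighborhood $C'\subset\Omega/\Phi$ of $\Psi^{-1}(C)$. For large $j$, the $\mathcal O(Y)$-convex set $\Psi_j(C')$ contains $C$ and lies in the image.
\end{proof}

\begin{lemma}\label{L:near}
\begin{enumerate}
\item Let $P_m\to\id$ be a sequence of maps on a $\Phi$-Runge domain $\Omega$ which commute with $\Phi$. If $V\Subset\Omega$, then for all large $m$ the map $P_m$ is a uniform limit on $V$ of elements of $\G$.
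\item Let $A$ be unitary and let $W\subset\C^{n-1}$ be an $A$-invariant ellipsoid. Let $f_m$ and $g_m$ be analytic on a fixed neighborhood of $\overline W$, with $f_m\to\id$, $f_mA=Af_m$ and $g_mA=g_m$. Then for all large $m$ the map $(h,w)\mapsto(h+g_m(w),f_m(w))$ is a limit on $\C\times W$ of elements of $\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a connected compact $\mathcal O(Y)$-convex set $C\subset\Omega/\Phi$ which contains the image of $V$ and a generating loop. The $P_m$ descend to maps which tend to the identity on a fixed neighborhood of $C$. Take a smooth strictly plurisubharmonic exhaustion $\psi$ of $Y$, negative on $C$, with $\{\psi\le2\}$ inside this neighborhood. Put $f_s=\id+s(P_m-\id)$, using the additive structure of $Y$. For large $m$ these maps are injective on $\{\psi<2\}$, and $\psi\circ f_s^{-1}$ is $C^2$-close to $\psi$ on $\{\psi\le1\}$. Patching the two functions with a fixed cutoff gives a strictly plurisubharmonic exhaustion whose negative set is $f_s(\{\psi<0\})$. So this set is Stein and Runge. Apply (AL) to the component containing $C$.

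(2) For large $m$, the maps $\id+s(f_m-\id)$ are injective on $W$ with convex $A$-invariant images. By Lemma \ref{L:runge}(1) and (AL), $(h,f_m(w))$ is a limit of elements of $\G$. So is $(h+g_m(w),w)$, because $g_m$ is a limit of $A$-invariant polynomials.
\end{proof}

For injective analytic maps $\sigma,\sigma'$ from an $n$-dimensional domain to $\C^n$, write $\sigma\sim\sigma'$ if $\sigma'$ is a limit of maps $\Psi\circ\sigma$ with $\Psi\in\G$. This is an equivalence relation. It is symmetric because, when automorphisms converge to an injective map, their inverses converge on its image.

\begin{lemma}\label{L:glue}
Let $\psi$ be an analytic self-map of a connected $n$-dimensional complex manifold $\mathcal M$. Suppose each domain $V\Subset\mathcal M$ is assigned an equivalence class of injective maps $V\to\C^n$ satisfying $\sigma\psi=\Phi\sigma$ on $V\cap\psi^{-1}(V)$, and that these classes are compatible with restriction. Then there is an injective $\sigma:\mathcal M\to\C^n$ with $\sigma\psi=\Phi\sigma$ whose restrictions lie in the given classes.
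\end{lemma}

\begin{proof}
Exhaust $\mathcal M$ by domains $V_1\Subset V_2\Subset\cdots$. Choose $\sigma_j$ in the class of $V_j$ inductively, with $|\sigma_{j+1}-\sigma_j|<\eps_j$ on $V_{j-1}$. If the $\eps_j$ are small enough, the sequence converges and the Jacobian of the limit is nonzero at a given point. By Hurwitz's theorem the limit is injective. The other properties pass to the limit.
\end{proof}

\subsection{The Curves of the Model}
We return to a parabolic $\phi$ and its model. Put $\Phi_0(h,v)=(h+1,Uv)$ on $\C\times E$.

\begin{lemma}\label{L:shadow}
Suppose that, in some coordinates, $x_{m+1}=e^Xx_m+O(m^{-\infty})$. Suppose also that $\|X'\|\le C/m$ on the $m^{-C}$-neighborhood of the arc $\{e^{TX}x_m:0\le T\le1\}$. Then there is a unique integral curve $\xi$, defined for large times, with $\xi(m)=x_m+O(m^{-\infty})$. If the $x_m$ depend analytically on a parameter, with uniform bounds, then so does $\xi$.
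\end{lemma}

\begin{proof}
Let $\eps_j=|x_{j+1}-e^Xx_j|$. By Gronwall's inequality, flowing back from time $j$ to time $m$ within these neighborhoods expands distances by at most $O((j/m)^C)$. Backward induction gives
\[
|e^{-(l-m)X}x_l-x_m|\le C'\sum_{j\ge m}(j/m)^C\eps_j=O(m^{-\infty})\qquad(l\ge m),
\]
which in particular keeps the curves in the neighborhoods. The same estimate shows that $e^{-(l-m)X}x_l$ converges uniformly as $l\to\infty$. The limit is $\xi(m)$. Two curves at distance $O(l^{-\infty})$ at time $l$ coincide, again by flowing back.
\end{proof}

\begin{proposition}\label{P:curves}
There are a $\Phi_0$-Runge domain $\Omega_0\subset\C\times E$ and integral curves $\xi_y(T)$ of $X$, for $y\in\Omega_0$, with the following properties. On each compact set of parameters, the curves are defined for all large $T$ and depend analytically and injectively on $y$. Writing $\Gamma_m(y)=U^m\xi_y(m)$, we have:
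\begin{enumerate}
\item $\Gamma_{m+1}=Ue^X\Gamma_m=\Gamma_m\Phi_0$.
\item On compact sets, $\rho\circ\iota\circ\Gamma_m\ge c>0$ and $|z\circ\Gamma_m|\asymp m^\alpha$. Here $\alpha=2,1,1,\frac12$ in cases (T1), (T2), (N1), (N2), respectively.
\item On compact sets, $|\det\Gamma_m'|\ge m^{-C}$.
\item Suppose $x_{m+1}=e^Xx_m+O(m^{-\infty})$, and $\iota(U^mx_m)$ stays at bounded distance from $\iota\Gamma_m(y_0)$ for some $y_0\in\Omega_0$. Then $x_m=\xi_y(m)+O(m^{-\infty})$ for a unique $y\in\Omega_0$. The point $y$ depends analytically on parameters, as in Lemma \ref{L:shadow}.
\end{enumerate}
\end{proposition}

In each case we will use coordinates in which $\|X'\|=O(1/T)$ near the curves, and whose distortion relative to $(\zeta,\omega)$ is polynomial in $T$. Part (3) then follows from Gronwall's inequality.

\begin{proof}[Proof in cases (T1) and (T2)]
\emph{Coordinates.} In case (T1), a dilation and a rotation make $b=(1,0,\dots,0)$. Write $w=(s,w')$ and $\tilde z=z-s^2$. Then
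\[
X_1=\partial_s,\qquad \rho=\re\tilde z-2(\im s)^2-|w'|^2.
\]
Let $\mathcal R_\eps$ be the region where $|1/s|$, $|\arg s|$, $|w'/s|$ and $|\tilde z/s^2|$ are less than a small $\eps$. By homogeneity, the components of $X_j$ along $s,w',\tilde z$ are $s^{1-j},s^{1-j},s^{2-j}$ times analytic functions of $(w'/s,\tilde z/s^2)$. So on $\mathcal R_\eps$ we have $\|X'\|=O(1/s)$ and, for some constant $c_0$,
\[
\dot s=1+O(1/s),\quad \dot w'=O(1/s),\quad
\dot{\tilde z}=c_0+O\big(|1/s|+|w'/s|+|\tilde z/s^2|\big).
\]
Put $v=(\tilde z-c_0s,w')$. A curve starting in $\mathcal R_{\eps'}$, with $\eps'$ much smaller than $\eps$, stays in $\mathcal R_\eps$. Integration gives first $s-T=O(\log T)$, $w'=O(\log T)$ and $\tilde z=O(T)$, and then $v=O(\log^2T)$.

In case (T2), put $s=z/a$ and $v=w$.

In both cases $\rho$ is a concave function of $(s,v)$, and $U$ acts by $(s,v)\mapsto(s,Uv)$. For $|v|\le|s|^{1/4}$ and small $\arg s$, we claim that
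\begin{equation}\label{affine}
(\dot s,\dot v)=(1,0)+\frac{\beta(v)}s+O\Big(\frac{(1+|v|)^C}{|s|^2}\Big),
\end{equation}
where $\beta$ is an affine vector field on $\C^k$ whose linear part has purely imaginary spectrum. In case (T1) this follows by taking one more term in the expansions above. The linear part of $\beta$ only feeds $w'$ into the first coordinate of $v$, so it is nilpotent. In case (T2), the terms of weight at least $3$ contribute, at order $1/z$, an affine function of $w$ to $\dot z$ and a constant to $\dot w$. So the claim follows from \eqref{X2} and \eqref{herm}, since $B/a$ is skew-Hermitian.

\emph{The curves.} Let $q=(s-T,v)$. If $\kappa>0$ is small, then \eqref{affine} gives $\dot q=\beta/T+O(T^{-7/4})$ for $|q|\le T^{4\kappa}$. Let $L_T$ be the flow of $\beta$ at time $\log T$. The coefficients of the affine maps $L_T^{\pm1}$ grow at most like a power of $\log T$. So $y(T)=L_T^{-1}q(T)$ satisfies an equation whose right side and its $y$-derivative are $O(T^{-3/2})$ for $|y|\le T^{2\kappa}$.

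By integration from infinity, each $y\in\C^k$ is the limit of exactly one solution $y(T)$, and this solution depends analytically and injectively on $y$. Let $\xi_y$ be the corresponding curve. In the coordinates $(s,v)$,
\begin{equation}\label{asymp}
\xi_y(T)=(T,0)+L_T(y)+O(T^{-1/3}).
\end{equation}
Every curve with $|q(T)|\le T^\kappa$ at a sufficiently large time is some $\xi_y$, and $y$ is analytic in the initial point. The maps $L_T$ commute with $U$ and with translation of the first coordinate. Hence $U\xi_y(T+1)=\xi_{\Phi_0y}(T)$, which gives (1). The estimate for $|z|$ in (2) follows from \eqref{asymp}.

\emph{The domain.} Put $\rho_m=\rho\circ\iota\circ\Gamma_m$ and
\[
\Omega_0=\{y\in\C^k:\liminf\rho_m(y)>0\}.
\]
Then $\Phi_0(\Omega_0)=\Omega_0$. By (F1) and \eqref{approx}, $\rho_{m+1}\ge\rho_m-O(t^\infty)$ wherever $\rho_m>0$. So $\Omega_0$ is open and the rest of (2) holds. The same inequality shows that $\Omega_0$ is nonempty. Indeed, for a large constant $R$, start a curve at a late time $m$ from $(s,w',\tilde z)=(m,0,R)$ in case (T1), or from $(z,w)=(am+R,0)$ in case (T2).

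Along $\Gamma_m(y)$ the coordinate $u$ tends to a limit which does not depend on $y$. Since $\chi=\id+O(t^2)$, the map $\iota$ changes $w_c$ by $O(t)$. It changes $\tilde z$ in case (T1), and $z$ in case (T2), by a constant plus $o(1)$. Its component $w_s$ is also a constant plus $o(1)$. With \eqref{asymp}, this shows that $\rho_m$ is a concave function of $y$ plus $o(1)$. So $\Omega_0$ is convex, and it is $\Phi_0$-Runge by Lemma \ref{L:runge}(1), whose proof is also valid for $k=1$.

Finally, let $x_m$ be as in (4). In case (T1), $\rho_m(y_0)=O(m)$. By (F2), $x_m$ has $s=m+O(m^{1/2})$, $w'=O(m^{1/2})$ and $\tilde z=O(m^{3/2})$, so it lies in $\mathcal R_{\eps'}$ for large $m$. In case (T2), $\rho_m(y_0)$ is at most a power of $\log m$, and by (F2) so is $q(x_m)$. In both cases Lemma \ref{L:shadow} applies, and the resulting curve is some $\xi_y$. By (F2), $\rho_m(y)$ is bounded below by a positive constant for large $m$, so $y\in\Omega_0$.
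\end{proof}

\begin{proof}[Proof in cases (N1) and (N2)]
Let $p=1$ in case (N1) and $p=2$ in case (N2). The leading term of $X$ is $X_{2p}$. On the line $w=0$ we have $X_{2p}(z^p)=z_*^p$, where $z_*=a$ or $z_*=\sqrt{2c}$, respectively. Note that $o=(z_*,0)\in\Hh_k$.

\emph{Rescaling.} Write an integral curve as $\xi(T)=D_{T^{1/p}}\eta(T)$. Then
\[
T\dot\eta=Z(\eta)+O(T^{-1/(2p)}),\qquad
Z=X_{2p}-\tfrac1p\big(z\partial_z+\tfrac12w\cdot\partial_w\big).
\]
The flow of $X_{2p}$ does not increase $d$, and dilations are isometries. So $Z$ generates a semigroup. It vanishes at $o$ and commutes with $w\mapsto-w$, and the eigenvalue of $Z'(o)$ in the $z$-direction is $-1$. Thus the slice in (F5) is $M=(\{z_*\}\times N)\cap\Hh_k$ for a $G$-invariant subspace $N\subset E$. Since $Z$ is tangent to $M$,
\begin{equation}\label{transverse}
X_{2p}z=z_*/p\ne0\quad\text{on }M.
\end{equation}

Given $R$, the curves with $d(\eta,o)\le R$ at a sufficiently late time have three properties.
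\begin{enumerate}
\item[(a)] They exist from then on, with $d(\eta,o)\le R+1$.
\item[(b)] $d(\eta,M)\to0$ uniformly.
\item[(c)] Given $\eps>0$, if they start late enough and close enough to $M$, they stay within $\eps$ of $M$.
\end{enumerate}
Property (a) holds because the error is integrable with respect to $dT/T$. For (b) and (c), choose $\ell$ so that $e^{\ell Z}$ carries the ball of radius $R+1$ to within $\eps/2$ of $M$. On late intervals of length $\ell$ in $\log T$, the curve $\eta$ follows the flow of $Z$ up to $o(1)$, and this flow preserves $M$.

Let $\F$ be the set of germs at $T=+\infty$ of integral curves with $d(\eta,o)$ bounded. By (a), evaluation at late times makes $\F$ a connected complex manifold, an increasing union of balls. It has the automorphism $\psi\xi=U\xi(\cdot+1)$. We will embed $\F$ in $\C^k$.

\emph{Local solutions.} Consider the $G$-invariant ellipsoids
\[
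W=\{w\in E:|w_N|^2/r^2+|w_{N^\perp}|^2/\eps^2<1\},\qquad r^2<\re z_*.
\]
For small $\eps$, the set $\{z_*\}\times\overline W$ lies in $\Hh_k$, and $X_{2p}z\ne0$ on it by \eqref{transverse}. We use only such $W$. Define flow boxes
\[
\Sigma_m(h,w)=e^{hX}D_{m^{1/p}}(z_*,w),\qquad w\in W,\quad h\in\C,\ |h|<\eps'm.
\]
The maps $D_{m^{1/p}}^{-1}\Sigma_m(mh,w)$ converge to $e^{hX_{2p}}(z_*,w)$. So for small $\eps'$ and large $m$ they are injective, and cover a fixed neighborhood of any given compact part of $\{z_*\}\times W$. By (b), the equation $\xi(m)=\Sigma_m(S_m\xi)$ therefore defines a sequence of injective maps $S_m$ on $\F$, with first component $o(m)$. On a given compact set their second components lie in one ellipsoid $W$. By construction $S_m\psi=\Phi_0S_m$.

By transversality, the flow carries $\Sigma_m(0,w)$ to a point $\Sigma_{m+1}(0,f_m(w))$ in a bounded complex time $1-g_m(w)$. Here $f_m\to\id$ near $\overline W$, $f_m$ commutes with $G$, and $g_m$ is $G$-invariant. Thus
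\[
S_{m+1}=P_mS_m,\qquad P_m(h,w)=(h+g_m(w),f_m(w)).
\]

\emph{Gluing.} Let $k\ge2$, and apply Section \ref{S:approx} to $\Phi_0$. By Lemma \ref{L:near}(2), on each $V\Subset\F$ the maps $S_m$ are all equivalent for large $m$. Lemma \ref{L:glue} gives an injective $S:\F\to\C^k$ in these classes, with $S\psi=\Phi_0S$. If $k=1$, the $P_m$ are translations and this conclusion is immediate. Put $\Omega_0=S(\F)$ and $\xi_y=S^{-1}(y)$.

We check that $\Omega_0$ is $\Phi_0$-Runge. Let $K\subset\F$ be compact. By (a)--(c), there are ellipsoids $W,W_1$ and an arbitrarily large $m$ with two properties. First, $S_m(K)\subset\C\times W$. Second, for $w\in W$, the curve $\xi^w$ with $\xi^w(m)=\Sigma_m(0,w)$ has $S_l\xi^w$ defined and in $\C\times W_1$ for every $l\ge m$. Define
\[
j:\C\times W\to\F,\qquad j(h,w)(T)=e^{hX}\xi^w(T)\quad(T\text{ large}).
\]
The image of $j$ contains $K$. On compact sets, $S_lj=P_{l-1}\cdots P_m$ for large $l$. If $m$ is large enough for Lemma \ref{L:near}(2) to apply on $W_1$ from then on, it follows that $Sj$ is an injective limit of automorphisms commuting with $\Phi_0$. By Lemma \ref{L:runge}, $Sj(\C\times W)$ is a $\Phi_0$-Runge domain between $S(K)$ and $\Omega_0$. As $K$ is arbitrary, $\Omega_0$ is $\Phi_0$-Runge.

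Parts (1) and (2) are now clear. In (4), the points $D_{m^{1/p}}^{-1}x_m$ stay in a compact subset of $\Hh_k$. Near $x_m$ we have $\|X'\|=O(t^{2p})=O(1/m)$ in the coordinates $(\log t,u)$. So Lemma \ref{L:shadow} provides the required element of $\F$.
\end{proof}

\subsection{Main Results of Section \ref{S:abel}}

\begin{theorem}\label{T:factor}
If $\phi$ is parabolic, there is an analytic $\pi:\Hh\to\Omega_0$ such that $\pi\circ\phi=\Phi_0\circ\pi$ and
\begin{equation}\label{follow}
\phi_m=\iota\circ\Gamma_m\circ\pi+O(m^{-\infty}).
\end{equation}
\end{theorem}

\begin{proof}
Fix $y_0\in\Omega_0$, and let $x$ range over a compact subset of $\Hh$. By \eqref{approx}, (F3) and (F4), $\phi_m(x)$ stays at bounded distance from $\iota\Gamma_m(y_0)$. In particular $|t(\phi_mx)|\asymp m^{-\alpha/2}$.

Let $\Delta=\omega_s-\mu(\zeta,\omega_c)$, with $\mu$ from Proposition \ref{P:center}. Formal invariance of the graph gives $\Delta\circ\phi=(A_s+o(1))\Delta+O(t^\infty)$. Since $A_s$ is a strict contraction in a suitable norm, $\Delta(\phi_mx)=O(m^{-\infty})$. In the center model, define $x_m$ by requiring $\chi(U^mx_m)$ to be the projection of $\phi_m(x)$ to $\C\times E_c$. Then $x_m$ is analytic in $x$, and
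\begin{equation}\label{pseudo}
\phi_m(x)=\iota(U^mx_m)+O(m^{-\infty}),\qquad x_{m+1}=e^Xx_m+O(m^{-\infty}).
\end{equation}

In case (N2) we must still pass to the smaller model. Keep $X$ for the field of the center model, and put $\Delta_1=u_1-\nu(t,u_0)$. The points $D_{\sqrt m}^{-1}x_m$ lie in a compact set. Consider
\[
F_{m,l}=\Delta_1\circ e^{lX}\circ D_{\sqrt m},\qquad \ell\sqrt m\le l\le2\ell\sqrt m.
\]
For fixed $\ell$ this map differs by $o(1)$ from $u_1\circ e^{(l/\sqrt m)X_2}$. By \eqref{retract}, we can choose $\ell$ so that $\|\partial_{u_1}F_{m,l}\|\le\frac12$ on any prescribed compact set, for large $m$. Also, $X$ is tangent to $\{\Delta_1=0\}$ up to $O(t^\infty)$. So Gronwall's inequality gives $F_{m,l}=O(m^{-\infty})$ where $\Delta_1\circ D_{\sqrt m}=0$. It also gives $x_{m+l}=e^{lX}x_m+O(m^{-\infty})$. Integrating in the $u_1$-direction, we obtain
\[
|\Delta_1(x_{m+l})|\le\tfrac12|\Delta_1(x_m)|+O(m^{-\infty}).
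\]
The number of such steps between $m/2$ and $m$ is comparable to $\sqrt m$. Hence $\Delta_1(x_m)=O(m^{-\infty})$. After discarding the coordinate $u_1$, we have \eqref{pseudo} for the model of Proposition \ref{P:slow}.

In all four cases, Proposition \ref{P:curves}(4) now gives an analytic $y=\pi(x)$ satisfying \eqref{follow}. Its uniqueness and $\Gamma_{m+1}=\Gamma_m\Phi_0$ give $\pi\circ\phi=\Phi_0\circ\pi$.
\end{proof}

\begin{theorem}[Main Theorem of Section \ref{S:abel}]\label{T:abel}
Let $\phi$ be an analytic self-map of $\Bn$ without fixed points which is smooth at its Denjoy--Wolff point $\tau$. Then $h\circ\phi=h+1$ has an analytic solution on $\Bn$. If $\phi$ is parabolic, there is $\alpha\in\{2,1,\frac12\}$ such that $|1-\langle\phi_m(x),\tau\rangle|\asymp m^{-\alpha}$ for every $x$.
\end{theorem}

\begin{proof}
For parabolic $\phi$, take the first component of $\pi$. The rate follows from Proposition \ref{P:curves}(2) and \eqref{follow}.

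For hyperbolic $\phi$ the result is known \cite{Ar2}, but we need the following proof later. Use the coordinates $(h,u)$, where $h=\log\zeta/\log\delta$. By Lemma \ref{L:linear}, when $\eps=|u_s|+|t|$ is small,
\begin{equation}\label{hyp}
\phi(h,u)=\big(h+1+O(\eps),\ (1+O(\eps))Au+O(t)\big),
\end{equation}
where the factor $1+O(\eps)$ is a scalar. By (F4), every orbit stays at bounded distance from the points $(\zeta,\omega)=(\delta^m,0)$. Since $\omega_s\circ\phi=\sqrt\delta A_s\omega_s+O(t^2)$, it follows that $u_s$ and $t$ tend to zero exponentially along orbits. So $h\circ\phi_m-m$ converges locally uniformly, and the limit solves Abel's equation.
\end{proof}

\section{Resonance}\label{S:res}

At an interior fixed point, resonance is a property of the eigenvalues of $\phi'(0)$, and it can prevent a full rank solution \cite{CM,Br}. At a boundary point the relevant rates need not appear in $\phi'(\tau)$ at all, and they may vary from one orbit to another.

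\begin{example}
In the coordinates $(z,u)$, the domain $\Hh_4$ is $\{\re z>0,\ |u|^2<\cos\arg z\}$. Put $\kappa=1+u_1^2/2$ and
\[
\phi(z,u)=\Big(z+1,\ u_1,\ \Big(1-\frac\kappa{z+3}\Big)u_2,\ \Big(1-\frac2{z+3}\Big)u_3\Big).
\]
Adding a positive number to $z$ does not decrease $\cos\arg z$. Hence
\[
2\re\big(\bar\kappa(z+3)\big)\ge\re(z+3)>|\kappa|^2.
\]
So both multipliers have modulus less than $1$, and $\phi$ maps $\Hh_4$ into itself. Since $\kappa/(z+3)=(\zeta+\omega_1^2/2)/(1+3\zeta)$, the map is analytic at $\tau$, and $\phi'(\tau)=I$. It belongs to case (N1).

Along an orbit $u_1$ is constant, $u_2$ decays like $m^{-\kappa}$, and $u_3$ decays like $m^{-2}$. Thus $u_2^2$ resonates with $u_3$ exactly on the hypersurface $u_1=0$. On some orbits it decays faster than $u_3$, and on others more slowly. Following $\phi$ by rotations of $u_2$ and $u_3$ introduces arbitrary small divisors as well. (Parabolic maps with a neutral coordinate such as $u_1$ were found in \cite{ABG}.)
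\end{example}

This is why we do not define $\sigma$ by a normalized limit of iterates. Lemma \ref{L:glue} asks only that consecutive local solutions be equivalent. It places no condition on their growth.

\section{A Criterion for a Full Rank Solution}\label{S:full}

We use the following splitting lemma \cite[Theorem 4.1]{Fo}. Let $C_1,C_2$ be compact sets in a complex manifold, such that $C_1\cup C_2$ has a basis of Stein neighborhoods and $\overline{C_1\setminus C_2}\cap\overline{C_2\setminus C_1}=\emptyset$. Fix a neighborhood of $C_1\cap C_2$. Then every injective analytic map $f$ close enough to the identity there factors near $C_1\cap C_2$ as $f=f_2\circ f_1^{-1}$. Here $f_i$ is injective and analytic near $C_i$, the neighborhoods do not depend on $f$, and $f_i\to\id$ as $f\to\id$.

\begin{theorem}\label{T:criterion}
Let $\Phi$ and $\G$ be as in Section \ref{S:approx}. Let $\Omega$ be $\Phi$-Runge, and let $L\in\G$ preserve $\Omega$. Let $\U\subset\Hh$ be a domain on which $\phi$ is injective, with $\phi(\U)\subset\U$. Suppose there is a sequence of injective maps $\gamma_m$ on $\Omega$, with values in $\Hh$, such that:
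\begin{enumerate}
\item for each compact $K\subset\U$ there is a compact $K'\subset\Omega$ with $\phi_m(K)\subset\gamma_m(K')$ for large $m$;
\item $\phi\gamma_m=\gamma_mg_m$ for a sequence of maps $g_m\to\Phi$ on $\Omega$;
\item $\phi\gamma_m=\gamma_{m+1}l_m$ for a sequence of maps $l_m\to L$ on $\Omega$.
\end{enumerate}
Then there is an injective analytic $\sigma:\U\to\C^n$ with $\sigma\phi=\Phi\sigma$.
\end{theorem}

\begin{proof}
The domain $\Omega$ is exhausted by $\Phi$-Runge domains $W$ with $W/\Phi\Subset\Omega/\Phi$. We claim that on each such $W$ there is a sequence of maps $\theta_m$ with
\begin{equation}\label{theta}
\theta_m\to\id,\qquad\theta_mg_m=\Phi\theta_m.
\end{equation}

Take a compact $\mathcal O(Y)$-convex neighborhood $C\subset\Omega/\Phi$ of the closure of $W/\Phi$. Let $C_1$ and $C_2$ be the parts of $C$ where $\re h$, modulo $1$, lies in $[-\frac18,\frac58]$ and $[\frac38,\frac98]$, respectively. Their intersection has one piece around $\re h=\frac12$ and one around $\re h=0$. Let $f$ be the identity near the first piece. Near the second, let $f$ be the map induced by $g_m$, using the lift near $\re h=0$. Then $f\to\id$ as $m\to\infty$, so we can split $f=f_2f_1^{-1}$.

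Define $\theta_m$ by the lift of $f_1^{-1}$ over the first interval and the lift of $f_2^{-1}$ over the second, choosing the lifts close to the identity. The definitions agree near $\re h=\frac12$, and $\theta_mg_m=\Phi\theta_m$ near $\re h=0$. The formulas $\theta_m=\Phi^j\theta_mg_m^{-j}$, $j\in\mathbb Z$, now extend $\theta_m$ consistently to any compact subset of $W$, for large $m$. This proves \eqref{theta}.

Let $V\Subset\U$ be a domain, and take $K'$ from (1) for $K=\overline V\cup\phi(\overline V)$. Choose $W_0$ and $W$ as above, with $K'\subset W_0$ and $W_0\cup L(W_0)\subset W$. For large $m$, the map
\[
\sigma_m=\theta_m\gamma_m^{-1}\phi_m
\]
is injective on $V$ and satisfies $\sigma_m\phi=\Phi\sigma_m$. Moreover,
\[
\sigma_{m+1}=P_m\sigma_m,\qquad P_m=\theta_{m+1}l_m\theta_m^{-1}\to L\quad\text{on }W_0.
\]
Conditions (2) and (3) give $l_mg_m=g_{m+1}l_m$, so $P_m$ commutes with $\Phi$. Lemma \ref{L:near}(1), applied to $L^{-1}P_m$, shows that $\sigma_{m+1}\sim\sigma_m$ on $V$ for all large $m$.

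This eventual class does not depend on the choices. If $\theta_m'$ satisfies \eqref{theta} on a domain containing $W$, then $\theta_m'\theta_m^{-1}$ commutes with $\Phi$ and tends to the identity on $W$, and Lemma \ref{L:near}(1) applies again. So the classes are compatible with restriction, and Lemma \ref{L:glue} gives $\sigma$.
\end{proof}

\begin{theorem}[Main Theorem]\label{T:main}
Let $\phi$ be an analytic self-map of $\Bn$ without fixed points. Suppose $\phi$ is smooth at its Denjoy--Wolff point $\tau$ and $\phi'(\tau)$ has full rank. Then there is an analytic $\sigma:\Bn\to\C^n$, univalent on a fundamental set, such that
\[
\sigma\circ\phi=\sigma+(1,0,\dots,0).
\]
We have $\sigma(x)=\sigma(x')$ if and only if $\phi_m(x)=\phi_m(x')$ for some $m$. In particular, $\sigma$ is univalent on $\Bn$ if $\phi$ is.
\end{theorem}

\begin{proof}
\emph{A fundamental set.} Let $N$ be the intersection of $\Hh$ with a small ball about $0$ in the chart $(\zeta,\omega)$. It is convex, and $\phi'$ is close to an invertible matrix on it. So $\phi$ is injective on $N$. Let $\U_0$ be the interior of the set of points whose entire orbit lies in $N$. Then $\phi(\U_0)\subset\U_0$. By (F2), for a compact $K$ and large $m$, all points within distance $1$ of $\phi_m(K)$ have their orbits in $N$; so $\phi_m(K)\subset\U_0$. Applying this to connected compact sets containing a given point and its image, we see that one component $\U$ of $\U_0$ is fundamental.

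Put $E=E_c$ in the hyperbolic case, and let $E$ be the space of the model in the parabolic case. Write points of $\C^n$ as $(y,v)$, with $y\in\C\times E$ and $v\in E^\perp$, and set
\[
\Phi(y,v)=(\Phi_0y,Av),\qquad L(y,v)=(y,Av),\qquad\Omega=\Omega_0\times E^\perp.
\]
If $\Omega_0$ is $\Phi_0$-Runge, then $\Omega$ is $\Phi$-Runge, because $\Omega/\Phi$ is the preimage of $\Omega_0/\Phi_0$ under an analytic map. We verify the hypotheses of Theorem \ref{T:criterion}.

\emph{The hyperbolic case.} Use the coordinates $(h,u_c,u_s)$ of \eqref{hyp}. Let $\Omega_0$ be the slice $u_s=0$ of $\Hh$, namely
\[
|\im h\,\log\delta|<\pi/2,\qquad|u_c|^2<\cos(\im h\,\log\delta).
\]
It is convex and invariant under $\Phi_0(h,u_c)=(h+1,Uu_c)$, so it is $\Phi_0$-Runge. Put $\gamma_m(y,v)=(\Phi_0^my,v/m)$. Conditions (2) and (3) follow from \eqref{hyp}. Condition (1) holds because orbits stay at bounded distance from $(h,u)=(m,0)$, while $u_s$ decays exponentially.

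\emph{The parabolic case.} Work in the chart $(\zeta,\omega)$. The errors
\[
\phi\iota\Gamma_m-\iota\Gamma_{m+1}\quad\text{and}\quad\phi_m-\iota\Gamma_m\pi
\]
are $O(m^{-\infty})$ on compact subsets of $\Omega_0$ and $\Hh$, respectively. A diagonal argument gives one positive sequence $\eps_m=O(m^{-\infty})$ such that they are $o(\eps_m)$ on every compact set. Put $r_m=\max_l\eps_le^{-|\sqrt m-\sqrt l|}$. Then
\[
r_m\ge\eps_m,\qquad r_m=O(m^{-\infty}),\qquad r_{m+1}/r_m\to1.
\]
Define
\[
J(x,v)=\iota(x)+(0,v),\qquad\gamma_m(y,v)=J(\Gamma_m(y),r_mv).
\]
The maps $\gamma_m$ are injective because $\chi$ and $\Gamma_m$ are. They take values in $\Hh$ by Proposition \ref{P:curves}(2) and (F3).

The map $\iota$ differs from the inclusion by $O(t^3)$ in the $\zeta$-component and by $O(t^2)$ in the $\omega$-component. Differentiation in $\zeta$ loses a factor $t^2$, and differentiation in $\omega$ loses a factor $t$. So $J'$ is bounded and is within $O(t)$ of a unipotent triangular matrix. Consequently $J$ has a uniformly Lipschitz local inverse on balls of radius $|t|^3$ about the points $\iota\Gamma_m(y)$. By Proposition \ref{P:curves}(3) and Cauchy's estimates, $\Gamma_m$ has a local inverse with Lipschitz constant $m^C$ on balls of radius $m^{-C}$ about $\Gamma_m(y)$. It follows that any point of the form $\gamma_m(y,v)+o(r_m)$ equals $\gamma_m\big((y,v)+o(1)\big)$.

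This gives condition (1), since $\phi_m(x)=\gamma_m(\pi(x),0)+o(r_m)$. Next, $\phi'$ is continuous at $\tau$ and $\phi'(\tau)(0,v)=(0,Av)$. Hence
\[
\phi\gamma_m(y,v)=\iota\Gamma_{m+1}(y)+(0,r_mAv)+o(r_m).
\]
The right side is both $\gamma_m\Phi(y,v)+o(r_m)$ and $\gamma_{m+1}L(y,v)+o(r_{m+1})$. This gives conditions (2) and (3).

\emph{Conclusion.} Theorem \ref{T:criterion} gives an injective $\sigma$ on $\U$ with $\sigma\phi=\Phi\sigma$. Extend it to $\Hh$ by $\sigma=\Phi^{-m}\sigma\phi_m$, with $m$ locally large. The description of the fibers follows from this formula. Composing with \eqref{straighten} turns $\Phi$ into the required translation.
\end{proof}

\section{Solutions to $C_\phi F=MF$}\label{S:schroeder}

At an attracting interior fixed point, $C_\phi F=\phi'(0)^jF$ may have no solution of full rank near $0$ when $j=1$, and it never has one when $j>1$ \cite{Br}. When the attracting point is on the boundary there is no such obstruction along the orbits.

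\begin{theorem}
Let $\phi$ be an analytic self-map of $\Bn$ without fixed points which is smooth at its Denjoy--Wolff point $\tau$.
\begin{enumerate}
\item Every $\lambda\ne0$ is an eigenvalue of infinite multiplicity of $C_\phi$ on the space of analytic functions on $\Bn$.
\item Suppose $\phi'(\tau)$ has full rank, and let $M$ be any invertible $n\times n$ matrix, for instance $\phi'(\tau)^j$. Then $C_\phi F=MF$ has an analytic solution $F:\Bn\to\C^n$ which has full rank at every point of a fundamental set. If $\phi$ is univalent, $F$ has full rank everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) With $h$ from Theorem \ref{T:abel}, the functions $\exp((\log\lambda+2\pi ij)h)$, $j\in\mathbb Z$, are linearly independent eigenfunctions.

(2) Write $M=e^\Lambda$. Adding $2\pi iI$ to $\Lambda$ if necessary, we may assume that $\Lambda$ has an eigenvalue $\nu\ne0$. Let $\ell\ne0$ be a linear functional with $\ell\Lambda=\nu\ell$. Let $c$ be an affine bijection of $\C^{n-1}$ onto the hyperplane $\{\ell=1\}$. Since $\ell(\Lambda c(v))=\nu$, the vector $\Lambda c(v)$ is transverse to this hyperplane. So $\Theta(h,v)=e^{h\Lambda}c(v)$ has full rank everywhere, and $\Theta(h+1,v)=M\Theta(h,v)$. Take $F=\Theta\circ\sigma$, with $\sigma$ from Theorem \ref{T:main}.
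\end{proof}

\end{document}
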